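\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\har}{\mathord{\upharpoonright}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\baire}{\omega^\omega}
\newcommand{\cantor}{2^\omega}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Point-countable Borel-additive covers]{The refinement
  problem for point-countable Borel-additive covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Hansell showed that a partition of a complete metric space
  has a $\sigma$-discrete refinement if all its subfamilies
  have Borel unions. The same has been conjectured for
  point-countable covers, and proved for covers of low Borel
  class. We prove the conjecture in ZFC, and deduce that a
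  multifunction of Borel class $\xi$ with separable complete
  values has a selector of class $\xi$. The argument is
  elementary and combines the unfolding of Souslin sets with
  the pressing down lemma.
\end{abstract}

\maketitle

\section{Introduction}

A long-standing problem of non-separable descriptive set
theory concerns \textit{Borel-additive} families, that is,
families all of whose subfamilies have Borel unions. They
arise as preimages of families of open sets under Borel maps
and multifunctions, and many classical arguments survive the
loss of separability as long as these families have
$\sigma$-discrete refinements. In a complete metric space
such refinements exist for disjoint families, by Hansell
\cite{H71}, and for point-finite families, by Kaniewski and
Pol \cite{KP}. Multifunctions with separable values lead to
point-countable families, and for these the statement has
remained a conjecture, see \cite{SZ}.

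Call a family of subsets of a metric space
\textit{separated} if, for some $\delta>0$, any two of its
members are at distance at least $\delta$. A countable union
of separated families is \textit{$\sigma$-separated}, and is
in particular $\sigma$-discrete. A metric space is
\textit{absolutely Souslin} if it is a Souslin subset of its
completion. Our main result is the following.

\begin{theorem}\label{main}
  Let $\{A_\alpha:\alpha\in\Lambda\}$ be a point-countable
  cover of an absolutely Souslin metric space $X$. Then
  either this cover has a $\sigma$-separated refinement, or
  else for some $S\subseteq\Lambda$ the set
  $\bigcup_{\alpha\in S}A_\alpha$ is not co-Souslin in $X$.

  In particular, every point-countable Borel-additive family
  in a complete metric space has a $\sigma$-discrete
  refinement.
\end{theorem}

The second sentence follows from the first, applied to the
union of the family. It was proved by Pol \cite{Pol} for
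families of sets of weight at most $\aleph_1$. Without
restrictions on the weight, it was proved by Hansell
\cite{H86} when all the unions are $\mathbf{F}_\sigma$, by
Spurn\'y \cite{Sp} when they are $\mathbf{G}_\delta$, and by
Spurn\'y and Zelen\'y \cite{SZ} when they are $\bP^0_3$. The
last result is the strongest one in ZFC that we know of.
Fremlin \cite{Fr} studied the problem under additional
axioms.

For a multifunction $F$ from $X$ to $Y$ and $V\subseteq Y$
write $F^-(V)=\{x:F(x)\cap V\neq\emptyset\}$. Call a set
\textit{bi-Souslin} if it is both Souslin and co-Souslin.

\begin{theorem}\label{sel}
  Let $\Gamma$ be one of the classes $\bS^0_\xi$,
  $2\leq\xi<\omega_1$, or the class of bi-Souslin sets. Let
  $X$ be absolutely Souslin, let $Y$ be a metric space and
  let $F$ assign to each $x\in X$ a nonempty separable
  complete set $F(x)\subseteq Y$. If $F^-(V)\in\Gamma$ for
  all open $V$, then there is $f:X\to Y$ such that $f(x)\in
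  F(x)$ for all $x$ and $f^{-1}(V)\in\Gamma$ for all open
  $V$.
\end{theorem}

This settles, for every Borel class, the selection problem
of Kaniewski and Pol, who treated compact values in
\cite{KP}. The low classes were done in \cite{H86,Sp,SZ}.

The main tool comes from the proof of the Solecki dichotomy
by Pawlikowski and Sabok \cite{PS}. In place of a determined
game, they unfold analytic sets to closed \textit{cylinders}.
Countably many analytic conditions can then be imposed one
after another, while the base of the cylinder stays positive
for a given $\sigma$-ideal and the cylinders converge to a
point. We observe that this needs only a weak property of
the ideal in place of separability, and we use it for two
different ideals. The first run produces $\aleph_1$ points
which witness that there is no refinement. The second, with
the nonstationary ideal on these points, produces a Cantor
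set which meets each $A_\alpha$ at most once. The use of
stationary sets in this area goes back to Stone \cite{St}
and Pol \cite{Pol}, and the closing count of subsets of a
Cantor set is the one familiar from \cite{H71,KP}.

The same tools remove separability from the Solecki
dichotomy for Borel maps. Let
$P:(\omega+1)^\omega\to\baire$ be the Pawlikowski function,
which applies a fixed bijection $\omega+1\to\omega$ to each
coordinate.

\begin{theorem}\label{sol}
  Let $f$ be a Borel map from an absolutely Souslin space
  $X$ to a metric space $Y$. Then either $X$ is a countable
  union of sets on which $f$ is continuous, or else
  $f\circ\varphi=\psi\circ P$ for some topological
  embeddings $\varphi:(\omega+1)^\omega\to X$ and
  $\psi:\baire\to Y$.
\end{theorem}

For separable $X$ and $Y$ this is contained in \cite[Theorem
1]{PS}, and we reduce the general case to that one. The last
section gives examples which delimit Theorems \ref{main} and
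\ref{sel}.

\section{Notation}

Metric spaces are not assumed to be separable, and all
metrics are denoted by $d$. A subset of a metric space $Z$
is \textit{Souslin} if it is the projection of a closed
subset of $\baire\times Z$, and \textit{co-Souslin} if its
complement is Souslin. Souslin sets include the Borel sets
and are closed under countable unions and intersections.

Throughout, $X$ is absolutely Souslin and $H$ is its
completion. A Souslin subset of $X$ is Souslin in $H$, and
so it is absolutely Souslin too.

Given a cover $\{A_\alpha:\alpha\in\Lambda\}$ of $X$, write
$$s(x)=\{\alpha\in\Lambda:x\in A_\alpha\},\qquad
U(S)=\bigcup_{\alpha\in S}A_\alpha.$$ The cover is
\textit{point-countable} if all the sets $s(x)$ are
countable. A \textit{refinement} is a cover each of whose
members is contained in some $A_\alpha$.

We use three standard facts.
\begin{itemize}
\item[(F1)] For each $\varepsilon>0$, every metric space has
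  a $\sigma$-separated cover by open sets of diameter less
  than $\varepsilon$ (see the proof of \cite[Theorem
  4.4.1]{En}).
\item[(F2)] The classes $\bS^0_\xi$, $\bP^0_\xi$, and the
  classes of Souslin and of co-Souslin sets, are closed
  under unions of separated families (see \cite{Mo,H71}).
\item[(F3)] If $\{Y_i\}$ is a $\sigma$-separated family and
  $\mathcal R_i$ is a $\sigma$-separated family of subsets
  of $Y_i$ for each $i$, then $\bigcup_i\mathcal R_i$ is
  $\sigma$-separated.
\end{itemize}
For (F3), we may assume that $\{Y_i\}$ is separated. Write
$\mathcal R_i=\bigcup_k\mathcal R_{i,k}$, where distinct
members of $\mathcal R_{i,k}$ are at distance at least
$2^{-k}$. Then each $\bigcup_i\mathcal R_{i,k}$ is
separated.

If $J$ is a $\sigma$-ideal of subsets of $X$, the sets
outside $J$ are called \textit{$J$-positive}. We say that
$J$ is \textit{fine} if every $J$-positive set has
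$J$-positive subsets of arbitrarily small diameter. By (F1),
a $\sigma$-ideal closed under separated unions is fine.

\section{The dichotomy}

This section contains the proof of Theorem \ref{main}.

\subsection{Cylinders}

Fix a complete metric on $(\baire)^\omega$ and give
$(\baire)^\omega\times H$ the maximum metric. Following
\cite{PS}, call a closed set
$C\subseteq(\baire)^\omega\times H$ a \textit{cylinder} if
there is $N<\omega$ such that whether $(r,x)\in C$ depends
only on $r\har N$ and $x$. Its \textit{base} $b(C)$ is its
projection to $H$, which is a Souslin set. By completeness:
\begin{itemize}
\item[$(*)$] If $C_0\supseteq C_1\supseteq\ldots$ are
  nonempty cylinders with $\diam C_n\to0$, then the bases
  $b(C_n)$ have exactly one common point.
\end{itemize}
The next two lemmas adapt \cite[Lemma 4]{PS}.

\begin{lemma}\label{unfold}
  If $C$ is a cylinder, then every Souslin set $B\subseteq
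  b(C)$ is the base of a cylinder contained in $C$. In
  particular, $X$ is the base of a cylinder.
\end{lemma}

\begin{proof}
  Let $N$ be as in the definition for $C$, and let $B$ be
  the projection of a closed set $D\subseteq\baire\times H$.
  Then $\{(r,x)\in C:(r(N),x)\in D\}$ is a cylinder. Its
  base is $B$, because $r(N)$ can be changed freely without
  leaving $C$. For the last sentence take
  $C=(\baire)^\omega\times H$.
\end{proof}

\begin{lemma}\label{shrink}
  Let $J$ be a fine $\sigma$-ideal on $X$ and let $C$ be a
  cylinder. Suppose that $B\subseteq X\cap b(C)$ is Souslin
  and $J$-positive. Then for each $\varepsilon>0$ there is a
  cylinder $C'\subseteq C$ of diameter less than
  $\varepsilon$ whose base is a $J$-positive subset of $B$.
\end{lemma}

\begin{proof}
  Choose a $J$-positive $B'\subseteq B$ of diameter less
  than $\varepsilon$. By Lemma \ref{unfold}, the Souslin set
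  $B\cap\cl B'$ is the base of a cylinder $C''\subseteq C$.
  Cover $(\baire)^\omega$ by basic clopen sets $W_k$,
  $k<\omega$, of diameter less than $\varepsilon$. The sets
  $C''\cap(W_k\times H)$ are cylinders of diameter less than
  $\varepsilon$, and their bases cover $B'$. One of these
  bases is $J$-positive.
\end{proof}

\subsection{Escaping the cover}

Until the end of this section we assume that \textbf{the
  sets $A_\alpha$ are co-Souslin and form a point-countable
  cover of $X$ with no $\sigma$-separated refinement}.

\begin{lemma}\label{escape}
  There is a map $g:\Lambda^\omega\to X$ such that
  \begin{enumerate}
  \item $d(g(y),g(y'))\leq2^{-n}$ whenever $n\geq1$ and
    $y\har n=y'\har n$,
  \item $g(y)\notin A_{y(n)}$ for all $y\in\Lambda^\omega$
    and $n<\omega$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $I$ consist of the unions of $\sigma$-separated
  families of sets, each of which is contained in some
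  $A_\alpha$. This is a $\sigma$-ideal, it contains every
  $A_\alpha$, and $X\notin I$. By (F3) it is closed under
  separated unions, so it is fine.

  We define cylinders $C_t$, $t\in\Lambda^{<\omega}$, with
  $I$-positive bases. Let $C_\emptyset$ have base $X$. Given
  $C_t$ and $\alpha\in\Lambda$, the set $b(C_t)\setminus
  A_\alpha$ is Souslin and $I$-positive. Lemma \ref{shrink}
  gives a cylinder $C_{t^\smallfrown\alpha}\subseteq C_t$ of
  diameter less than $2^{-\lh t-1}$ whose base is
  $I$-positive and disjoint from $A_\alpha$. Using $(*)$,
  let $g(y)$ be the common point of the sets $b(C_{y\har
    n})$. Then $g(y)\in X$, and (1) and (2) hold.
\end{proof}

\subsection{A stationary sequence}

Lemma \ref{escape} lets us avoid \textit{any} countable part
of the cover by a point which depends continuously on its
enumeration. This is what makes pressing down possible.

\begin{lemma}\label{stat}
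  There are points $x_\xi\in X$, $\xi<\omega_1$, such that
  \begin{enumerate}
  \item the sets $s(x_\xi)$ are pairwise disjoint,
  \item the $\sigma$-ideal $J=\{B\subseteq X:\{\xi:x_\xi\in
    B\}\text{ is nonstationary}\}$ is fine.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We define an increasing sequence of countable sets
  $L_\xi\subseteq\Lambda$. Let $L_0$ be a singleton, and
  take unions at limit stages. Given $L_\xi$, choose a
  surjection $y_\xi:\omega\to L_\xi$ and put
  $$x_\xi=g(y_\xi),\qquad L_{\xi+1}=L_\xi\cup s(x_\xi).$$
  The set $L_{\xi+1}$ is countable because the cover is
  point-countable. By Lemma \ref{escape}(2) we have
  $s(x_\xi)\cap L_\xi=\emptyset$, while $s(x_\eta)\subseteq
  L_\xi$ for $\eta<\xi$. This gives (1).

  For (2), let $B$ be $J$-positive and $n\geq1$. The set $E$
  of limit ordinals $\xi$ with $x_\xi\in B$ is stationary.
  For each $\xi\in E$ there is $\eta<\xi$ with $y_\xi\har
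  n\in(L_\eta)^n$. By Fodor's lemma, a single $\eta$ works
  for stationarily many $\xi\in E$. As $(L_\eta)^n$ is
  countable, $y_\xi\har n$ is constant on a stationary set
  $E'\subseteq E$. Then $\{x_\xi:\xi\in E'\}$ is a
  $J$-positive subset of $B$, and its diameter is at most
  $2^{-n}$ by Lemma \ref{escape}(1).
\end{proof}

\subsection{Construction of the Cantor set}

Fix $x_\xi$ and $J$ as in Lemma \ref{stat}, and note that
$X$ is $J$-positive. So far nothing has been assumed about
the unions of subfamilies.

\begin{lemma}\label{cantor}
  Suppose that $U(S)$ is co-Souslin for every
  $S\subseteq\Lambda$. Then there is a Cantor set
  $K\subseteq X$ such that the sets $s(z)$, $z\in K$, are
  pairwise disjoint.
\end{lemma}

\begin{proof}
  We define cylinders $C_t$, $t\in2^{<\omega}$, with
  $J$-positive bases, starting from a cylinder $C_\emptyset$
  with base $X$. Suppose that $C_t$ is given. The set
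  $\{\xi:x_\xi\in b(C_t)\}$ is stationary, so by Ulam's
  theorem it splits into two disjoint stationary sets $E^0$
  and $E^1$. For $i<2$ put
  $$S^i_t=\bigcup_{\xi\in E^i}s(x_\xi),\qquad B^i_t=\{x\in
  b(C_t):s(x)\subseteq S^i_t\}.$$ By Lemma \ref{stat}(1),
  the sets $S^0_t$ and $S^1_t$ are disjoint. The set
  $$B^i_t=b(C_t)\setminus U(\Lambda\setminus S^i_t)$$ is
  Souslin by our hypothesis, and it is $J$-positive since it
  contains $x_\xi$ for all $\xi\in E^i$. Lemma \ref{shrink}
  gives a cylinder $C_{t^\smallfrown i}\subseteq C_t$ of
  diameter less than $2^{-\lh t-1}$ whose base is a
  $J$-positive subset of $B^i_t$.

  For $a\in\cantor$ let $z_a\in X$ be the common point of
  the sets $b(C_{a\har n})$. The map $a\mapsto z_a$ is
  continuous. If $a\supseteq t^\smallfrown0$ and
  $a'\supseteq t^\smallfrown1$, then $s(z_a)\subseteq S^0_t$
  and $s(z_{a'})\subseteq S^1_t$, so $s(z_a)\cap
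  s(z_{a'})=\emptyset$. These two sets are nonempty, because
  the $A_\alpha$ cover $X$, and hence $z_a\neq z_{a'}$. Put
  $K=\{z_a:a\in\cantor\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  Suppose that both alternatives fail. Then the assumptions
  of Lemma \ref{cantor} hold, and we get a Cantor set $K$ as
  there. For every $W\subseteq K$ we have
  $$W=K\cap U\Big(\bigcup_{z\in W}s(z)\Big).$$ So every
  subset of $K$ is co-Souslin in $K$. This is impossible,
  since $K$ has $2^{\mathfrak c}$ subsets and only
  $\mathfrak c$ of them are co-Souslin.
\end{proof}

\section{Selectors}

Let $\Gamma$ be as in Theorem \ref{sel}. It contains the
open sets and is closed under finite intersections. By (F2)
it is closed under $\sigma$-separated unions.

\begin{lemma}\label{partition}
  Let $\{A_\alpha:\alpha\in\Lambda\}$ be a point-countable
  cover of $X$ such that $U(S)\in\Gamma$ for all $S$. Then
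  it has a refinement which is a $\sigma$-separated
  partition of $X$ into sets from $\Gamma$.
\end{lemma}

\begin{proof}
  By Theorem \ref{main} there is a refinement
  $\bigcup_m\mathcal R_m$, where distinct members of
  $\mathcal R_m$ are at distance at least $\delta_m>0$. For
  each nonempty $R\in\mathcal R_m$ choose $\alpha$ with
  $R\subseteq A_\alpha$, and replace $R$ by $\{x\in
  A_\alpha:d(x,R)<\delta_m/3\}$. The families remain
  separated, and now they consist of sets from $\Gamma$.

  If $\Gamma=\bS^0_\xi$, write each of these sets as a
  countable union of sets from
  $\bigcup_{\eta<\xi}\bP^0_\eta$. After regrouping, we may
  assume that for each $m$ all members of $\mathcal R_m$ lie
  in one class $\bP^0_{\eta_m}$ with $\eta_m<\xi$.

  For either kind of $\Gamma$, by (F2) the complement of
  $W_m=\bigcup\mathcal R_m$ is now in $\Gamma$. The sets
  $R\setminus\bigcup_{l<m}W_l$, for $R\in\mathcal R_m$ and
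  $m<\omega$, form the required partition.
\end{proof}

The rest follows the scheme of Kuratowski and
Ryll-Nardzewski \cite{KRN}.

\begin{proof}[Proof of Theorem \ref{sel}]
  We construct $\sigma$-separated partitions $\mathcal Q_n$
  of $X$ into sets from $\Gamma$, and open sets
  $V^n_Q\subseteq Y$ for $Q\in\mathcal Q_n$, such that
  $Q\subseteq F^-(V^n_Q)$. Put $\mathcal Q_0=\{X\}$ and
  $V^0_X=Y$.

  Let $Q\in\mathcal Q_n$. By (F1), the set $V^n_Q$ is the
  union of a $\sigma$-separated family $\mathcal V$ of open
  sets of diameter less than $2^{-n}$. The sets $Q\cap
  F^-(V)$, $V\in\mathcal V$, cover the absolutely Souslin
  space $Q$. This cover is point-countable, as a separable
  set meets only countably many members of $\mathcal V$. The
  union of each subfamily has the form $Q\cap F^-(W)$ with
  $W$ open, so it is in $\Gamma$. Apply Lemma
  \ref{partition} in $Q$. For each piece $Q'$ of the
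  resulting partition choose $V^{n+1}_{Q'}\in\mathcal V$
  with $Q'\subseteq F^-(V^{n+1}_{Q'})$. Let $\mathcal
  Q_{n+1}$ consist of all these pieces, for all
  $Q\in\mathcal Q_n$. It is $\sigma$-separated by (F3).

  For $x\in X$ let $V_n(x)=V^n_Q$, where $x\in Q\in\mathcal
  Q_n$. The sets $V_n(x)$ decrease, meet $F(x)$ and have
  diameters tending to $0$. As $F(x)$ is complete, there is
  a unique point $f(x)$ in $F(x)\cap\bigcap_n\cl V_n(x)$.
  For open $W\subseteq Y$,
  $$f^{-1}(W)=\bigcup_{n<\omega}\bigcup\{Q\in\mathcal
  Q_n:\cl V^n_Q\subseteq W\}.$$ This is a
  $\sigma$-separated union of sets from $\Gamma$, so it is
  in $\Gamma$.
\end{proof}

\section{$\sigma$-continuous maps}

Here we prove Theorem \ref{sol}. Now let $J$ be the
$\sigma$-ideal generated by the sets $B\subseteq X$ for
which $f\har B$ is continuous, and assume that $X\notin J$.
This ideal is closed under separated unions, so it is fine.

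Put $d_f(x,z)=\max(d(x,z),d(f(x),f(z)))$. For each $n$ there
is a $\sigma$-separated cover $\mathcal N_n$ of $X$ by
bi-Souslin sets of $d_f$-diameter less than $2^{-n}$. To get
it, apply Lemma \ref{partition} to the preimage of a cover
of $Y$ given by (F1), and intersect the pieces with the
members of a cover of $X$ given by (F1). It follows that $f$
maps separable sets to separable sets.

\begin{lemma}\label{jump}
  For each $J$-positive Souslin set $B$ there are a
  $J$-positive Souslin set $B^*\subseteq B$ and
  $\delta(B)>0$ such that for all $x\in B^*$ and
  $\varepsilon>0$ the Souslin set
  $$B(x,\varepsilon)=\{z\in B:d(z,x)<\varepsilon\ \wedge\
  d(f(z),f[B^*])>\delta(B)\}$$ is $J$-positive.
\end{lemma}

\begin{proof}
  Remove from $B$ all $N\in\bigcup_n\mathcal N_n$ with
  $N\cap B\in J$, and call the rest $B_0$. Then $B_0$ is
  Souslin, $B\setminus B_0\in J$, and every $d_f$-open set
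  meeting $B_0$ has $J$-positive intersection with $B$.

  The continuity points of $f\har B_0$ form a set in $J$.
  Hence for some $\delta=2^{-n}$ the set $D$ of those $x\in
  B_0$ which are $d$-limits of points $z\in B_0$ with
  $d(f(z),f(x))>2\delta$ is $J$-positive. Choose
  $N\in\mathcal N_n$ with $N\cap D\notin J$ and put
  $$O=\{z\in X:d(f(z),f[N])>\delta\},\qquad B^*=N\cap
  B_0\cap\cl(O\cap B_0),$$ the closure being taken in $d$.
  Then $B^*$ is Souslin and contains $N\cap D$. If $x\in
  B^*$, then the $d_f$-open set $\{z\in
  O:d(z,x)<\varepsilon\}$ meets $B_0$. So $\delta(B)=\delta$
  works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sol}]
  We build a countable tree $T$ and attach to each node $t$
  a cylinder $C_t$ with a $J$-positive base $B_t$. The root
  gets base $X$. If $u$ is a child of $t$, we require that
  $C_u\subseteq C_t$ and $\diam C_u<2^{-\lh u}$. Using
  Lemmas \ref{shrink} and \ref{jump}, close $T$ in $\omega$
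  rounds under two rules.
  \begin{itemize}
  \item Each node $t$ has a child $t^*$ with
    $B_{t^*}\subseteq(B_t)^*$.
  \item For each node $t$ and each node $u$ extending $t^*$,
    pick $x_u\in B_u$ and give $t$ a further child $t^u$
    with $B_{t^u}\subseteq B_t(x_u,2^{-\lh u})$.
  \end{itemize}
  The branches of $T$ form a nonempty Polish space $[T]$,
  and $(*)$ gives a continuous map $h:[T]\to X$ with
  $h(y)\in B_t$ for all $t$ on $y$. Let $X_0$ be the closure
  in $X$ of the range of $h$. It is separable and absolutely
  Souslin, and $f[X_0]$ is separable.

  Suppose that $X_0\in J$. By the Baire category theorem,
  there are a set $Z$ with $f\har Z$ continuous and a node
  $t$ such that $h^{-1}(Z)$ is dense among the branches
  through $t$. Choose $y\in h^{-1}(Z)$ through $t^*$. For
  each $u$ on $y$ extending $t^*$, choose $y_u\in h^{-1}(Z)$
  through $t^u$. Then
  $$d(h(y_u),h(y))<2\cdot2^{-\lh u}\quad\text{and}\quad
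  d(f(h(y_u)),f(h(y)))>\delta(B_t),$$ which contradicts the
  continuity of $f\har Z$. Thus $X_0\notin J$, and the
  separable case \cite[Theorem 1]{PS}, applied to $f\har
  X_0$, gives $\varphi$ and $\psi$.
\end{proof}

\section{Examples}

Hausdorff \cite{Ha} showed that $\cantor$ is the union of a
strictly increasing sequence of $\mathbf{G}_\delta$ sets
$G_\alpha$, $\alpha<\omega_1$. This cover is Borel-additive
and has no countable subcover. Since $\sigma$-discrete
families in a separable space are countable, Theorem
\ref{main} fails without point-countability.

\subsection{Souslin unions}

In Theorem \ref{main}, ``co-Souslin'' cannot be replaced by
``Souslin'' in ZFC. We claim no novelty for this remark.
Assume that every subset of $\cantor$ of size at most
$\aleph_1$ is coanalytic. By \cite{MS}, this follows from
$\mathrm{MA}+\neg\mathrm{CH}+\omega_1=\omega_1^L$. Pick
$y_\alpha\in G_{\alpha+1}\setminus G_\alpha$ and put
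$$A_\alpha=(\cantor\setminus
G_\alpha)\setminus\{y_\beta:\beta\neq\alpha\}.$$ These sets
form a point-countable cover of $\cantor\setminus G_0$ with
no countable subcover. Yet for each nonempty $S$ the set
$$U(S)=(\cantor\setminus G_{\min
  S})\setminus\{y_\beta:\beta\notin S\}$$ is analytic.

\subsection{Unbounded Borel class}

If the sets $F^-(V)$ are Borel with no common bound on their
classes, Theorem \ref{sel} gives a selector with bi-Souslin
preimages. We show that under CH there need not be a Borel
one.

Give $\omega_1$ the discrete metric and write
$\cantor=\{r_\beta:\beta<\omega_1\}$. For each
$\xi<\omega_1$ choose a Borel set $D^\xi_0\subseteq\cantor$
which is not $\bS^0_{\xi+1}$, and let $D^\xi_1$ be its
complement. We use a colouring of the kind considered in
\cite{EHR}. List the countably infinite subsets of
$\omega_1$ as $B_\gamma$, $\gamma<\omega_1$, and choose
$c:\omega_1\times\omega_1\to2$ so that $c(\cdot,\alpha)$ is
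non-constant on $B_\gamma$ whenever $\gamma<\alpha$. Then
for each uncountable $S\subseteq\omega_1$,
$$\{c(\xi,\alpha):\alpha\in S,\
\alpha\geq\xi\}=\{0,1\}\quad\text{for all but finitely many
}\xi.$$ Indeed, otherwise all $\xi$ in some $B_\gamma$ omit
the same colour, and $c(\cdot,\alpha)$ is constant on
$B_\gamma$ for all large $\alpha\in S$. Put
$$A_\alpha=\{(\xi,r_\beta):\xi\leq\alpha\leq\beta\ \wedge\
r_\beta\in
D^\xi_{c(\xi,\alpha)}\}\subseteq\omega_1\times\cantor.$$

This family is point-countable. The $\xi$-section of $U(S)$
differs by a countable set from the union of the sets
$D^\xi_{c(\xi,\alpha)}$ over $\alpha\in S$, $\alpha\geq\xi$,
so it is Borel. If $S$ is countable, only countably many
sections are nonempty. If $S$ is uncountable, all but
finitely many sections are cocountable, hence
$\mathbf{G}_\delta$. In both cases $U(S)$ is Borel. Thus
$X=U(\omega_1)$ is absolutely Souslin, and $x\mapsto s(x)$
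is a multifunction from $X$ to $\omega_1$ with countable
complete values and Borel preimages.

Suppose that $f$ is a Borel selector for it. Let $X_\xi$ be
the $\xi$-section of $X$. By Theorem \ref{main}, the set
$T_\xi=f[\{\xi\}\times X_\xi]$ is countable, and
$T_\xi\cap\xi=\emptyset$. So there is an unbounded
$E\subseteq\omega_1$ such that the sets $T_\xi$, $\xi\in E$,
are pairwise disjoint. Put
$$S=\bigcup_{\xi\in E}\{\alpha\in T_\xi:c(\xi,\alpha)=0\}.$$
For $\xi\in E$, the $\xi$-section of $f^{-1}(S)$ is
$D^\xi_0\cap X_\xi$. The set $f^{-1}(S)$ is $\bS^0_\gamma$
in $\omega_1\times\cantor$ for some $2\leq\gamma<\omega_1$,
and $X_\xi$ is cocountable for all but finitely many $\xi$.
Hence $D^\xi_0$ is $\bS^0_\gamma$ for some $\xi>\gamma$,
contrary to its choice.

\begin{thebibliography}{99}

\bibitem{En} R. Engelking, \textit{General Topology},
  Heldermann, Berlin, 1989.

\bibitem{EHR} P. Erd\H{o}s, A. Hajnal and R. Rado,
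  \textit{Partition relations for cardinal numbers}, Acta
  Math. Acad. Sci. Hungar. 16 (1965).

\bibitem{Fr} D. H. Fremlin, \textit{Measure-additive
    coverings and measurable selectors}, Dissertationes
  Math. 260 (1987).

\bibitem{H71} R. W. Hansell, \textit{Borel measurable
    mappings for nonseparable metric spaces}, Trans. Amer.
  Math. Soc. 161 (1971).

\bibitem{H86} R. W. Hansell, \textit{$F_\sigma$-set covers
    of analytic spaces and first class selectors}, Proc.
  Amer. Math. Soc. 96 (1986).

\bibitem{Ha} F. Hausdorff, \textit{Summen von $\aleph_1$
    Mengen}, Fund. Math. 26 (1936).

\bibitem{KP} J. Kaniewski and R. Pol,
  \textit{Borel-measurable selectors for compact-valued
    mappings in the non-separable case}, Bull. Acad. Polon.
  Sci. 23 (1975).

\bibitem{KRN} K. Kuratowski and C. Ryll-Nardzewski,
  \textit{A general theorem on selectors}, Bull. Acad.
  Polon. Sci. 13 (1965).

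\bibitem{MS} D. A. Martin and R. M. Solovay,
  \textit{Internal Cohen extensions}, Ann. Math. Logic 2
  (1970).

\bibitem{Mo} D. Montgomery, \textit{Non-separable metric
    spaces}, Fund. Math. 25 (1935).

\bibitem{PS} J. Pawlikowski and M. Sabok, \textit{The
    Solecki dichotomy for functions with analytic graphs},
  arXiv:0908.1544.

\bibitem{Pol} R. Pol, \textit{Note on decompositions of
    metrizable spaces II}, Fund. Math. 100 (1978).

\bibitem{Sp} J. Spurn\'y, \textit{$G_\delta$-additive
    families in absolute Souslin spaces and Borel measurable
    selectors}, Topology Appl. 154 (2007).

\bibitem{SZ} J. Spurn\'y and M. Zelen\'y, \textit{Additive
    families of low Borel classes and Borel measurable
    selectors}, Canad. Math. Bull. 54 (2011).

\bibitem{St} A. H. Stone, \textit{On $\sigma$-discreteness
    and Borel isomorphism}, Amer. J. Math. 85 (1963).

\end{thebibliography}

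\end{document}
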